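\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\sm{\smallsetminus}
\def\into{\hookrightarrow}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Dehn surgery, weight and topological homology cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a homology $S^1\times S^2$ whose fundamental group has weight one is topologically homology cobordant to zero surgery on a knot in $S^3$. Thus a question of Aschenbrenner, Friedl and Wilton, whose answer is negative up to smooth homology cobordism, has a positive answer up to topological homology cobordism. We prove an analogous result for every weight. The fundamental group is not assumed to be good.
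\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The \emph{weight} of a group is the least number of elements that generate it normally. The \emph{surgery number} of a closed connected oriented $3$--manifold is the least number of components of a link in $S^3$ from which it can be obtained by Dehn surgery. Two such manifolds $M$ and $N$ are (topologically) \emph{homology cobordant} if there is a compact oriented topological $4$--manifold $W$ with
\[
\partial W=-M\amalg N
\]
for which both inclusions induce isomorphisms on integral homology. They are \emph{smoothly homology cobordant} if $W$ can be chosen smooth. We call a cobordism $W$ a \emph{one-sided $h$--cobordism from $M$ to $N$} if $M\into W$ is a homotopy equivalence. In that case duality gives $H_*(W,N;\Z[\pi_1W])=0$. Hence $W$ is a homology cobordism, and $\pi_1(N)$ maps onto $\pi_1(W)\cong\pi_1(M)$.

A link group is normally generated by meridians, so the weight of the fundamental group is a lower bound for the surgery number. This bound is not sharp. Irreducible rational homology spheres of weight one that are not surgeries on knots were found in \cite{BL90,HW15,HKL16}. For positive first Betti number, Aschenbrenner, Friedl and Wilton asked the following \cite[Question~7.1.5]{AFW15}.

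\begin{question}\label{question}
Suppose that $M$ is a closed, orientable, irreducible $3$--manifold with $b_1(M)=1$ whose fundamental group has weight one. Is $M$ obtained by Dehn surgery on a knot in $S^3$?
\end{question}

Hedden, Kim, Mark and Park \cite{HKMP19} showed that the answer is no, and that it remains no up to smooth homology cobordism. Their obstructions come from Heegaard Floer homology and the Rokhlin invariant. Neither applies to topological cobordisms, so their work leaves the question open up to topological homology cobordism.

The earlier positive results that we know of use cobordisms with small fundamental group. By Freedman's work, every homology sphere is homology cobordant to $S^3$, and every homology $S^1\times S^2$ with trivial Alexander polynomial is homology cobordant to $S^1\times S^2$ \cite{FQ90}. The work closest to ours is that of Kim and Ruberman \cite{KR20}. They constructed one-sided $h$--cobordisms from certain circle bundles over $\mathbb{RP}^2$ to surgeries on knots. These bundles have finite fundamental group, so topological surgery theory applies. Kim and Ruberman point out that large fundamental groups are an obstacle to extending their method.

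Our main theorem applies to all fundamental groups.

\begin{theorem}\label{mainthm}
Let $M$ be a closed connected oriented $3$--manifold such that $\pi_1(M)$ is normally generated by $n$ elements.
\begin{enumerate}
\item If $H_1(M)$ is torsion-free, then there is a one-sided $h$--cobordism from $M$ to an integral surgery on an $n$--component link in $S^3$.
\item In general, there is a one-sided $h$--cobordism from $M$ to a Dehn surgery on an $(n+1)$--component link in $S^3$.
\end{enumerate}
\end{theorem}

The fundamental group of the surgered manifold maps onto $\pi_1(M)$, so the link cannot have fewer components than the weight of $\pi_1(M)$. Part (1) is therefore optimal. A manifold as in Question~\ref{question} has $H_1(M)\cong\Z$, and the case $n=1$ gives the answer in the topological category.

\begin{corollary}\label{cor:knot}
Suppose that $H_1(M)\cong\Z$. There is a one-sided $h$--cobordism from $M$ to zero surgery on a knot in $S^3$ if and only if $\pi_1(M)$ has weight one. In particular, every manifold as in Question~\ref{question} is topologically homology cobordant to surgery on a knot in $S^3$.
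\end{corollary}

Applying the theorem to a representative of least weight gives the following.

\begin{corollary}\label{cor:min}
In a topological homology cobordism class with torsion-free first homology, the least surgery number equals the least weight of a fundamental group. In an arbitrary class the two numbers differ by at most one.
\end{corollary}

We do not know whether the extra component in Theorem~\ref{mainthm}(2) is ever needed. For integral surgery on knots there is an exact criterion.

\begin{proposition}\label{prop:finite}
Suppose that $H_1(M)\cong\Z/p$ with $p\geq1$. There is a one-sided $h$--cobordism from $M$ to $\pm p$--surgery on a knot in $S^3$ if and only if $\pi_1(M)$ is normally generated by an element of self-linking $\pm1/p\in\Q/\Z$.
\end{proposition}

\begin{remark}
We write $M$ as surgery on a link $J$ in a homology sphere $\Sigma$, and turn $\Sigma$ into $S^3$ by surgery on a second link $\Lambda$. Isotopies of $\Lambda$ in $\Sigma$ may cross $J$, and we use this freedom in two steps. First we find a Heegaard handlebody $H$ of $\Sigma$ whose loops are null-homotopic in $M$, and we fix null-homotopies. Only then do we move $\Lambda$ into $H$, so deep in the lower central series that its depth is at least twice the number of double points of these null-homotopies.

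Both steps have precedents. Kim and Ruberman \cite{KR20} arrange for their surgery curves to be null-homotopic. Davis \cite{Da20} repositions surgery curves in a homology sphere to show that its links agree with links in $S^3$ modulo any term of the solvable filtration. Surgery on curves in the lower central series is studied in \cite{CGO01}. The $4$--dimensional part of our proof uses a technique of Freedman and Teichner \cite{FT95}, in the form given by Cochran, Friedl and Teichner \cite[Section~2]{CFT09}, who found the bound by twice the number of double points. We need a version of their argument for surgeries in a handlebody, with control of the homotopy type, and we prove it in full.
\end{remark}

A \emph{tame spine} of a compact $4$--manifold $X\simeq S^2$ is a locally PL embedded $2$--sphere whose inclusion is a homotopy equivalence. Levine and Lidman \cite{LL19} showed that a smooth $X$ need not have a PL spine, and the cobordisms of \cite{KR20} were built in order to find tame spines. In Section~\ref{sec:props} we obtain the following criterion.

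\begin{proposition}\label{prop:spine}
Let $X$ be a compact oriented topological $4$--manifold that is homotopy equivalent to $S^2$ and has zero intersection form. If $\pi_1(\partial X)$ has weight one, then $X$ has a tame spine that is locally flat away from one point.
\end{proposition}

\section{Proof of Theorem \ref{mainthm}}\label{sec:proof}

Manifolds are compact and oriented, and $4$--manifolds are topological. A connected $4$--manifold is smoothable in the complement of an interior point \cite[Section~8.2]{FQ90}, so we may put surfaces in general position and use their normal bundles. We write $\nu$ for a tubular neighborhood, and we remove only its interior when forming an exterior. The lower central series of a group $G$ is given by $G_1=G$ and $G_{k+1}=[G,G_k]$.

\subsection{Links in homology spheres}

We deduce Theorem~\ref{mainthm} from a result about link exteriors in the boundary of an arbitrary $4$--manifold. Its last sentence is used only for Proposition~\ref{prop:spine}.

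\begin{theorem}\label{thm:relative}
Let $J$ be a link in an integral homology sphere $\Sigma$, and suppose that its exterior $E_J$ is embedded in the boundary of a connected $4$--manifold $W$. Let $G$ be the image of $\pi_1(E_J)\to\pi_1(W)$. Assume that the meridians of $J$ normally generate the group $G$.

Then there are a link $K\subset S^3$, with the same number of components and the same linking numbers as $J$, and a $4$--manifold $W'$ such that:
\begin{enumerate}
\item $\partial W'$ is obtained from $\partial W$ by replacing $E_J$ with $E_K$, matching meridians and Seifert longitudes;
\item there is a homotopy equivalence $W'\to W$ that is the identity on $\partial W\sm\Int E_J$.
\end{enumerate}
Moreover, every spin structure on $W$ agrees on $\partial W\sm\Int E_J$ with a spin structure on $W'$.
\end{theorem}

To apply this we need a homological lemma.

\begin{lemma}\label{lem:homology}
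Suppose that $\pi_1(M)$ is normally generated by $n$ elements. Then $M$ contains a framed link $\gamma_1\cup\dots\cup\gamma_n$ whose components normally generate $\pi_1(M)$, such that the result $M'$ of surgery has the following property.
\begin{enumerate}
\item If $H_1(M)$ is torsion-free, then $M'$ is a homology sphere.
\item In general, Dehn surgery on some knot $\gamma_0\subset M'$ gives a homology sphere.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The normal generators generate $H_1(M)\cong\Z^b$. After Nielsen moves, the first $b$ of them form a basis and the others are null-homologous. Represent them by a link in which $\gamma_{b+1},\dots,\gamma_n$ have pairwise linking numbers zero, and do $+1$--surgery on these components. In their exterior the surgery curves are homologous to the meridians. So the new manifold has the same first homology as $M$, with basis $\gamma_1,\dots,\gamma_b$.

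By Poincar\'e duality there are closed surfaces algebraically dual to this basis. They show that the meridians of $\gamma_1\cup\dots\cup\gamma_b$ are null-homologous in the exterior of that link. Any choice of longitudes is therefore a basis for the first homology of the exterior, and any choice of framings produces a homology sphere.

(2) Represent the normal generators by any link. We choose the framings one at a time. Let $M_j$ be the result of surgery on $\gamma_1,\dots,\gamma_j$, and put
\[
Q_j=H_1(M_j)/\langle\gamma_{j+1},\dots,\gamma_n\rangle .
\]
Then $Q_0=0$. We claim that every $Q_j$ can be made finite cyclic.

Suppose that this holds for $Q_{j-1}$. Let $Y=M_{j-1}\sm\nu\gamma_j$, let $m$ and $\ell$ be a meridian and a longitude of $\gamma_j$, and let $P=H_1(Y)/\langle\gamma_{j+1},\dots,\gamma_n\rangle$. Then
\[
Q_{j-1}=P/\langle m,\ell\rangle,\qquad Q_j=P/\langle\ell+am\rangle,
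\]
where $a\in\Z$ specifies the framing. Over any field, the image of $H_1(\partial Y)\to H_1(Y)$ is one-dimensional. It follows that $\dim P\otimes\Q\leq1$ and that $\dim P/pP\leq2$ for each prime $p$. Whenever equality holds, $m$ and $\ell$ do not both vanish in the vector space in question.

Since $P$ has rank at most one, only finitely many primes have $\dim P/pP=2$. For each of them, $\ell+am$ vanishes in $P/pP$ for at most one residue class of $a$ modulo $p$. If $P$ has rank one, then $\ell+am$ is torsion for at most one integer $a$. By the Chinese remainder theorem some $a$ avoids all these cases. Then $Q_j$ is finite and $\dim Q_j/pQ_j\leq1$ for every $p$, which proves the claim.

Now $H_1(M')=Q_n$ is cyclic. Let $\gamma_0$ represent a generator, and let $Y$ be its exterior. The map $H_1(\partial Y)\to H_1(Y)$ is onto, so $H_1(Y)$ is one-dimensional over every field. Thus $H_1(Y)\cong\Z$. A class in $H_1(\partial Y)$ that maps to a generator is primitive, and filling along it gives a homology sphere.
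\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}, assuming Theorem~\ref{thm:relative}]
Let $\gamma\subset M$ be the link of Lemma~\ref{lem:homology}. In case (2) we include $\gamma_0$, after moving it off the other surgery tori. Let $\Sigma$ be the resulting homology sphere and let $J\subset\Sigma$ consist of the cores of the surgery tori, so that $E_J=M\sm\nu\gamma$.

Put $W=M\times[0,1]$, with $E_J\subset M\times\{1\}$. Then $G=\pi_1(M)$. For $1\leq i\leq n$ the $i$th meridian of $J$ is a longitude of $\gamma_i$, so these meridians normally generate $G$. Theorem~\ref{thm:relative} provides a manifold $W'$ with
\[
\partial W'=-M\amalg N,\qquad N=\nu\gamma\cup E_K .
\]
Thus $N$ is a Dehn surgery on $K$. For $1\leq i\leq n$ its $i$th coefficient is an integer, because the meridians of $\gamma_i$ and of $K_i$ meet once. The homotopy equivalence $W'\to M\times[0,1]$ is the identity on $M\times\{0\}$. Hence $M\into W'$ is a homotopy equivalence.
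\end{proof}

\subsection{Deep surgeries in a handlebody}

Let $H$ be a $3$--dimensional handlebody and let $k\geq2$. We call a framed link $\Lambda\subset\Int H$ \emph{$k$--deep} if its components lie in $\pi_1(H)_k$ and its linking matrix has determinant $\pm1$. The components bound surfaces in $H$, so the linking matrix is defined, and it can be computed in any homology sphere containing $H$. We write $H_\Lambda$ for the result of surgery on $\Lambda$.

Suppose that $H$ lies in a homology sphere. Surgery on $\Lambda$ then gives another homology sphere. Every curve outside $H$ has linking number zero with each component of $\Lambda$. Consequently \emph{the surgery does not change linking numbers or Seifert framings of curves outside $H$}.

\begin{proposition}\label{prop:replace}
Let $W$ be a connected $4$--manifold and let $H\subset\partial W$ be a handlebody of positive genus such that $\pi_1(H)\to\pi_1(W)$ is trivial. Then there is an integer $k\geq2$ with the following property. For every $k$--deep link $\Lambda\subset H$ there are a $4$--manifold $W'$ with
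\[
\partial W'=(\partial W\sm\Int H)\cup H_\Lambda
\]
and a homotopy equivalence $W'\to W$ that is the identity on $\partial W\sm\Int H$. Every spin structure on $W$ agrees on $\partial W\sm\Int H$ with a spin structure on $W'$.
\end{proposition}

It is essential that $k$ does not depend on $\Lambda$. We postpone the proof, and first show how to find $H$ and $\Lambda$. The same lemma produces both. In its statement we count links as graphs.

\begin{lemma}\label{lem:isotopy}
Let $\Gamma_0$ and $\Gamma$ be disjoint finite graphs in a closed connected $3$--manifold $\Sigma$. Let $R$ be a normal subgroup of $\pi_1(\Sigma\sm\Gamma_0)$ that maps onto $\pi_1(\Sigma)$. Then $\Gamma$ is ambient isotopic in $\Sigma$ to a graph that is disjoint from $\Gamma_0$ and all of whose loops lie in $R$.
\end{lemma}

\begin{proof}
Choose a maximal tree and a base path for each component of $\Gamma$. Each remaining edge $e$ determines an element $x_e\in\pi_1(\Sigma\sm\Gamma_0)$, and it suffices to arrange that all $x_e$ lie in $R$. The kernel of $\pi_1(\Sigma\sm\Gamma_0)\to\pi_1(\Sigma)$ is normally generated by meridians of the edges of $\Gamma_0$. By hypothesis there are therefore such meridians $m_i$ and elements $w_i$ with
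\[
x_e\prod_i w_im_i^{\pm1}w_i^{-1}\in R .
\]
We can multiply $x_e$ by one of these factors by banding $e$ to the boundary of a small meridian disk of $\Gamma_0$. By general position, the band can be embedded in the required homotopy class with interior disjoint from both graphs and from that disk. The union of the band and the disk is an embedded disk meeting $\Gamma$ in one boundary arc. So this operation is an isotopy of $\Gamma$ in $\Sigma$. It leaves the other edges alone, and repeating it proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relative}, assuming Proposition~\ref{prop:replace}]
Let $R$ be the kernel of $\pi_1(E_J)\to\pi_1(W)$. By hypothesis $\pi_1(E_J)$ is the product of $R$ and the normal closure of the meridians of $J$. Hence $R$ maps onto $\pi_1(\Sigma)$.

Choose a Heegaard splitting of $\Sigma$ of positive genus. Apply Lemma~\ref{lem:isotopy} with $\Gamma_0=J$ and with $\Gamma$ a spine of one of the two handlebodies. We obtain a Heegaard splitting $\Sigma=H\cup\widehat H$ such that $H\subset\Int E_J$ and $\pi_1(H)\to\pi_1(W)$ is trivial. Let $k$ be the integer given by Proposition~\ref{prop:replace}.

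By the Lickorish--Wallace theorem, surgery on some framed link $\Lambda\subset\Sigma$ gives $S^3$. Its linking matrix has determinant $\pm1$. Now let $\Gamma_0$ be a spine of $\widehat H$, which we may assume to be disjoint from $\Lambda$. Then $\Sigma\sm\Gamma_0$ is $H$ together with an open collar. The map $\pi_1(H)\to\pi_1(\Sigma)$ is onto and $\pi_1(\Sigma)$ is perfect, so $\pi_1(H)_k$ also maps onto $\pi_1(\Sigma)$. A second application of Lemma~\ref{lem:isotopy} moves $\Lambda$, with its framing, to a $k$--deep link in $H$.

Surgery on $\Lambda$ still gives $S^3$, because we have only changed it by an isotopy in $\Sigma$. Let $K$ be the image of $J$ after this surgery. Then
\[
E_K=(E_J\sm\Int H)\cup H_\Lambda ,
\]
and the meridians, Seifert longitudes and linking numbers are unchanged. Proposition~\ref{prop:replace} supplies $W'$.
\end{proof}

\subsection{Conclusion of the proof}\label{sec:conclusion}

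We turn to Proposition~\ref{prop:replace}. As in \cite{FT95,CFT09}, we will cut out a neighborhood of a system of null-homotopies and fill in the hole differently.

Write $H$ as a boundary connected sum of $g$ solid tori, with cores $\eta_1,\dots,\eta_g$ and meridian curves $\beta_1,\dots,\beta_g\subset\partial H$. Take a collar $\partial W\times[0,1]$ of $\partial W=\partial W\times\{0\}$. The curves $\eta_i\times\{1\}$ bound immersed disks in general position outside this collar. Let $c$ be the total number of their intersection and self-intersection points. After adding a local kink we may assume that $c\geq1$. We set
\[
k=2c .
\]

Let $U$ be the union of $H\times[0,1]$ with a neighborhood of the disks. To describe it, form the abstract manifold $B$ by attaching $2$--handles to $H\times[0,1]$ along the curves $\eta_i\times\{1\}$, with the framings given by the normal bundles of the disks. These handles cancel the $1$--handles, so $B\cong D^4$. In particular $H=H\times\{0\}$ lies in $\partial B=S^3$.

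Let $p_1,\dots,p_{2c}$ be the preimages of the double points in the cores of the $2$--handles, numbered so that $p_{2i-1}$ and $p_{2i}$ have the same image. The cocore disk through $p_j$ has a neighborhood $B_j=D^2\times D^2$, in which the first factor is a small disk around $p_j$. Then $U$ is the quotient of $B$ in which $B_{2i-1}$ is identified with $B_{2i}$ by
\[
\tau_i(x,y)=(y,x)\qquad\text{or}\qquad\tau_i(x,y)=(\bar y,\bar x),
\]
according to the sign of the double point.

Let $L_j$ be the boundary of the cocore through $p_j$. The link $L=L_1\cup\dots\cup L_{2c}$ lies in $S^3\sm H$. The product structure on $\nu L_j=D^2\times S^1\subset B_j$ is the zero framing, since it extends over the cocore. The boundary $\partial U$ is obtained from $S^3\sm\nu L$ by gluing its boundary tori in pairs, using the maps $\tau_i$. Denote the resulting tori by $T_1,\dots,T_c$.

As $U$ is a ball with $c$ pairs of disjoint balls identified, it is homotopy equivalent to a wedge of $c$ circles. Its fundamental group is the free group $F$ on letters $t_1,\dots,t_c$, and a loop in $\partial U$ represents the word that lists its signed crossings with $T_1,\dots,T_c$. Finally, put
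\[
A=\partial U\sm\Int H,\qquad C=\overline{W\sm U}.
\]
Then $A$ is connected and $W=C\cup_AU$.

\begin{lemma}\label{lem:U}
If $\Lambda\subset H$ is $2c$--deep, then there is a $4$--manifold $U'$ with $\partial U'=A\cup H_\Lambda$ such that:
\begin{enumerate}
\item $U'$ is aspherical, and there is an isomorphism $\pi_1(U')\cong\pi_1(U)$ that commutes with the maps from $\pi_1(A)$;
\item every spin structure on $U$ agrees on $A$ with a spin structure on $U'$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:replace}, assuming Lemma~\ref{lem:U}]
The manifold $W'=C\cup_AU'$ has the required boundary. Since $U$ is aspherical, (1) allows us to extend the inclusion $A\into U$ to a homotopy equivalence $U'\to U$. The inclusions of $A$ are cofibrations. So the union of this map with the identity of $C$ is a homotopy equivalence $W'\to W$. The statement about spin structures follows from (2) by gluing along $A$.
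\end{proof}

All the preceding results now rest on Lemma~\ref{lem:U}.

\subsection{The construction of $U'$}

We keep the notation of Section~\ref{sec:conclusion}, and fix a $k$--deep link $\Lambda\subset H$ with $k=2c$.

\begin{lemma}\label{lem:beta}
Each curve $\beta_i$ lies in $\pi_1(H_\Lambda)_k$.
\end{lemma}

\begin{proof}
Write $\Phi=\pi_1(H)$, a free group of rank $g$, and $\Pi=\pi_1(H_\Lambda)$. The surjection $\pi_1(H\sm\nu\Lambda)\to\Phi/\Phi_k$ kills the surgery curves. It therefore induces a surjection $\varphi\colon\Pi/\Pi_k\to\Phi/\Phi_k$, and $\varphi(\beta_i)=1$. It suffices to show that $\varphi$ is injective.

In $H_1(H\sm\nu\Lambda)$ the surgery curves are combinations of the meridians of $\Lambda$, with coefficients given by the linking matrix. This matrix is invertible, so $H_1(H_\Lambda)\cong H_1(H)\cong\Z^g$. Thus the nilpotent group $\Pi/\Pi_k$ is generated by $g$ elements, and there is a surjection $\Phi/\Phi_k\to\Pi/\Pi_k$. Its composition with $\varphi$ is an isomorphism, because finitely generated nilpotent groups are Hopfian. Hence $\varphi$ is injective.
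\end{proof}

Regard $H$ as a subset of $S^3=\partial B$, and let $\Sigma'=(S^3\sm\Int H)\cup H_\Lambda$. This is a homology sphere, so it bounds a contractible $4$--manifold $Z$ \cite[Corollary~9.3C]{FQ90}. It contains the link $L$, and the framings of $L$ are still zero. The next argument uses Milnor's link group \cite{Mi54}; compare \cite[Section~2]{FT95}.

\begin{lemma}\label{lem:disks}
The components of $L$ bound pairwise disjoint immersed disks $D_1,\dots,D_{2c}$ in $Z$.
\end{lemma}

\begin{proof}
Suppose that $p_j$ lies in the $i$th $2$--handle. Move $p_j$ to the boundary of the core along a path that avoids the other points $p_l$. This carries $L_j$ to a meridian of $\eta_i\times\{1\}$. Slide that meridian across a punctured meridian disk of $H\times\{1\}$ to $\beta_i\times\{1\}$, and then along $\partial H\times[0,1]$ to $\beta_i$. This homotopy avoids $\Int H$ and the other components of $L$, so it also takes place in $\Sigma'$. By Lemma~\ref{lem:beta},
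\begin{equation}\label{eq:deep}
L_j\in\pi_1\big(\Sigma'\sm(L_1\cup\dots\cup L_{j-1})\big)_k .
\end{equation}

The disk $D_1$ exists because $Z$ is contractible. Suppose that $D_1,\dots,D_{j-1}$ have been found, in general position, and let $\Pi$ be the fundamental group of their complement. It is finitely generated, and it is normally generated by meridians $m_1,\dots,m_{j-1}$ of the disks. Consider its quotient by the relations
\[
[m_l,wm_lw^{-1}]=1\qquad(1\leq l<j,\ w\in\Pi).
\]
This quotient is a product of $j-1$ abelian normal subgroups. By Fitting's theorem it is nilpotent of class at most $j-1$. In particular it is finitely presented, so finitely many of the relations imply the rest.

Each such relation can be imposed by a finger move of $D_l$ through itself, and these moves keep distinct disks disjoint. We may therefore assume that $\Pi_j=1$. Since $j\leq2c=k$, equation \eqref{eq:deep} shows that $L_j$ is null-homotopic in the complement of the earlier disks. A null-homotopy in general position is the desired disk $D_j$.
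\end{proof}

We use the following theorem of Freedman and Quinn, which has no hypothesis on the fundamental group.

\begin{theorem}[{\cite[Theorem~6.1]{FQ90}}]\label{thm:FQ}
Let $a_1,b_1,\dots,a_c,b_c$ be framed immersed $2$--spheres in general position in a compact $4$--manifold $V$. Suppose that their equivariant intersection numbers satisfy $\lambda(a_i,b_j)=\delta_{ij}$ and $\lambda(a_i,a_j)=\lambda(b_i,b_j)=0$, and that their self-intersection numbers vanish. Suppose also that every loop in their union is null-homotopic in $V$.

Then $V$ is $s$--cobordant rel boundary to a manifold $V'$ in which these classes are represented by disjointly embedded transverse pairs, that is, copies of $S^2\vee S^2$ whose neighborhoods are punctured copies of $S^2\times S^2$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:U}]
For each $j$, attach a $2$--handle to $Z$ along $\nu L_j=D^2\times S^1$. We write this handle as a collar $D^2\times S^1\times[0,1]$ followed by a ball $B_j'=D^2\times D^2$. Let $V$ be obtained by identifying $B'_{2i-1}$ with $B'_{2i}$ via $\tau_i$, for each $i$. In other words, we plumb the handles in pairs.

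The boundary of $V$ consists of $\Sigma'\sm\nu L$ and the collars $S^1\times S^1\times[0,1]$, whose free ends are glued by the maps $\tau_i$. Therefore
\[
\partial V=A\cup H_\Lambda .
\]
Before the plumbings the manifold is homotopy equivalent to a wedge of $2c$ spheres. So $V$ is homotopy equivalent to a wedge of $c$ circles and $2c$ spheres. We have $\pi_1(V)=F$, and a loop in $A$ again represents the word listing its crossings with the tori $T_i$. Thus the identification $\pi_1(V)=F=\pi_1(U)$ commutes with the maps from $\pi_1(A)$.

Let $S_j$ be the union of $D_j$ with the core of the $j$th handle. These spheres form a basis of the free $\Z[F]$--module $\pi_2(V)$. The spheres $S_{2i-1}$ and $S_{2i}$ meet transversely at the plumbing point. By Lemma~\ref{lem:disks} there are no other intersections between distinct spheres. The fundamental group of each component $S_{2i-1}\cup S_{2i}$ of their union is generated by conjugates of loops in $D_{2i-1}$ and $D_{2i}$. These loops lie in $Z$, so every loop in the union is null-homotopic in $V$.

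Add local kinks to each $D_j$ so that the signed count of its double points is zero. All double point loops are trivial, so the equivariant self-intersection number of $S_j$ now vanishes. Since $L_j$ has framing zero, $S_j$ also has trivial normal bundle. After choosing orientations and base paths, we can apply Theorem~\ref{thm:FQ} to $a_i=S_{2i-1}$ and $b_i=S_{2i}$.

We obtain a manifold $V'$, homotopy equivalent to $V$ rel boundary, that splits as
\[
V'=U'\,\#\,c\,(S^2\times S^2),
\]
where the summands $S^2\times S^2$ carry a basis of $\pi_2(V')$. Up to homotopy, $U'$ is obtained from $V'$ by coning off this basis. Hence $\pi_1(U')=F$ and the universal cover of $U'$ is acyclic. This proves (1).

For (2), recall that a spin structure on a $3$--manifold is determined by the framed knots along which it extends over a $2$--handle. In a homology sphere these are the knots with even framing. Surgery on $\Lambda$ preserves Seifert framings outside $H$, so $S^3$ and $\Sigma'$ induce the same spin structure on $S^3\sm\Int H$.

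The manifold $V$ is spin, since the framed spheres $S_j$ span $H_2(V;\Z/2)$. Any spin structures on $U$ and $V$ pull back to the unique ones on $B$ and $Z$. Their restrictions to $A$ therefore agree after cutting along the tori $T_i$. So they differ by a sum of classes in $H^1(A;\Z/2)$ dual to these tori. Such classes extend over $V$, and we can change the spin structure on $V$ to make the restrictions agree. It then extends over the $s$--cobordism and induces the required spin structure on $U'$.
\end{proof}

Theorems~\ref{mainthm} and \ref{thm:relative} are now proved.

\section{Proofs of Propositions~\ref{prop:finite} and \ref{prop:spine}}\label{sec:props}

The proof of Theorem~\ref{mainthm} applies to any framed knot $\gamma\subset M$ that normally generates $\pi_1(M)$ and on which surgery gives a homology sphere. It produces a one-sided $h$--cobordism $W'$ from $M$ to an integral surgery $N=\nu\gamma\cup E_K$, in which the framing curve of $\gamma$ is the meridian of $K$.

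\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Let $\gamma$ be a knot representing a normal generator of self-linking $\pm1/p\in\Q/\Z$. Choose its framing so that the rational linking number $r$ of $\gamma$ with its push-off is exactly $\pm1/p$. The first homology of the surgered manifold has order $p|r|=1$. We obtain a one-sided $h$--cobordism to an integral surgery on a knot, and the coefficient is $\pm p$ because $H_1(N)\cong\Z/p$.

Conversely, let $N$ be $\pm p$--surgery on a knot. The meridian normally generates $\pi_1(N)$ and has self-linking $\pm1/p$. Given a one-sided $h$--cobordism from $M$ to $N$, the image of the meridian normally generates $\pi_1(M)$. It has the same self-linking, since homology cobordisms preserve linking forms.
\end{proof}

For spines we follow the strategy of \cite{KR20}, which is to build a manifold with a spine and then identify it by Boyer's classification. We need the following case of \cite[Theorem~0.7 and Proposition~0.8]{Bo86}. Let $X$ and $X'$ be simply connected spin $4$--manifolds with the same connected boundary $M$, inducing the same spin structure on $M$. Suppose that some isometry $H_2(X)\cong H_2(X')$, together with its dual and the identity of $H_*(M)$, gives an isomorphism between the exact sequences
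\[
0\to H_2(M)\to H_2(X)\to H_2(X,M)\to H_1(M)\to0
\]
for $X$ and $X'$. Then $X$ and $X'$ are homeomorphic rel boundary.

\begin{proof}[Proof of Proposition~\ref{prop:spine}]
The boundary $M=\partial X$ is connected and $H_1(M)\cong\Z$. The manifold $X$ is spin; let $\mathfrak s$ be the induced spin structure on $M$. Let $\gamma$ be a knot that normally generates $\pi_1(M)$, and frame it so that $\mathfrak s$ extends over a $2$--handle attached along $\gamma$. As in Lemma~\ref{lem:homology}(1), surgery on $\gamma$ gives a homology sphere. We obtain a one-sided $h$--cobordism $W'$ from $M$ to the zero surgery $N$ on a knot $K$.

Let $X_0(K)$ be $D^4$ with a $2$--handle attached along $K$ with framing zero, and put
\[
X'=X_0(K)\cup_N(-W').
\]
This manifold is simply connected because $\pi_1(N)\to\pi_1(W')$ is onto. The inclusion of $X_0(K)$ is a homology isomorphism and hence a homotopy equivalence. So the cone on $K$ together with the core of the handle is a tame spine of $X'$, locally flat away from the cone point.

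By Theorem~\ref{thm:relative}, $W'$ has a spin structure that agrees with $\mathfrak s$ both on $M$ and on $\nu\gamma\subset N$. In $N$ the framed knot $\gamma$ bounds the framed cocore of the handle of $X_0(K)$. By our choice of framing, the spin structure of $X_0(K)$ therefore agrees with $\mathfrak s$ on $\nu\gamma$ as well. Since $\gamma$ generates $H_1(N)$, the spin structures of $W'$ and $X_0(K)$ agree on all of $N$. Hence $X'$ induces $\mathfrak s$ on $M$.

Both $X$ and $X'$ have zero intersection form, and the inclusions identify $H_2(X)$ and $H_2(X')$ with $H_2(M)$. By duality the resulting isometry is compatible with the exact sequences above. Boyer's theorem gives $X\cong X'$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Homology $S^1\times S^2$'s}
Hedden, Kim, Mark and Park \cite{HKMP19} give two families of counterexamples to Question~\ref{question}. The manifolds $M_k$ are unions of the exteriors of the torus knots $T_{2,3}$ and $T_{2,4k-1}$. The manifolds $N_k$, for odd $k$, are Seifert fibered over $S^2$ with three exceptional fibers. All of them have first homology $\Z$ and weight one, and none is smoothly homology cobordant to surgery on a knot.

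By Corollary~\ref{cor:knot}, each of them admits a one-sided $h$--cobordism to zero surgery on a knot. These cobordisms cannot be smoothed, so Theorem~\ref{mainthm}(1) is false in the smooth category. The cobordism starting at $M_k$ has a fundamental group containing the trefoil group, and hence a non-abelian free group. It therefore lies outside the range of surgery theory for good groups.

\subsection{Rational homology spheres}
The circle bundles considered in \cite{KR20} have fundamental group $\Z/m\rtimes\Z/4$, where $m$ is odd and a generator of $\Z/4$ acts by inversion. This generator normally generates the group, and every generator of $H_1\cong\Z/4$ has self-linking $\pm1/4$. So Proposition~\ref{prop:finite} applies to these manifolds. For the same reason it applies to \emph{every} $M$ of weight one with $|H_1(M)|\in\{1,2,3,4,6\}$, since $\pm1$ are the only units modulo these numbers.

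For example, let $P$ be the Poincar\'e sphere. The group $\pi_1(P\#P)$ is normally generated by the product of an element of order $3$ in one factor and an element of order $5$ in the other. We conclude that $\pm1$--surgery on some knot in $S^3$ admits a map to $P\#P$ that induces an isomorphism on homology with all local coefficients.

\subsection{Links in homology spheres}
Suppose that links $J_0\subset\Sigma_0$ and $J\subset\Sigma$ in homology spheres cobound disjoint locally flat annuli in a homology cobordism. Let $W$ be the exterior of the annuli. Assume that the image of $\pi_1(E_J)$ in $\pi_1(W)$ is normally generated, as a group in its own right, by the meridians of $J$. Apply Theorem~\ref{thm:relative} and glue the neighborhoods of the annuli to $W'$. The result is a homology cobordism from $\Sigma_0$ to $S^3$ in which $J_0$ is concordant to a link in $S^3$, by a concordance whose exterior has the homotopy type of $W$.

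\end{document}
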